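# NONLINEAR W-ALGEBRAS IN HIGHER DIMENSIONS

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known higher dimensional classical W-algebras extend the diffeomorphism algebra by a tower of symmetric tensor densities. We show that their nonlinearity is removed by a logarithm, and then ask when a polynomial Poisson bracket on such a tower, with leading term the Schouten bracket, can be nonlinear. This never happens for $D\ge3$, and no nonlinear analogue of $w_n$ exists on these fields for any $D\ge2$. For $D=2$, once a scalar density is included, the Schouten algebra and each of its Moyal deformations have exactly a two-parameter family of completions. We construct them by Chern–Simons reduction and prove that, apart from the linear one, none can be linearized.

## Introduction

In this letter we determine when an extension of the $D$-dimensional diffeomorphism algebra by symmetric tensor densities can be nonlinear, and we construct the algebras that arise.

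In one dimension nonlinearity is the rule. The algebra $w_n$ of [1] closes polynomially on fields of weights $2,\dots,n$. In $w_3$, for example, the bracket of the weight three field with itself is proportional to $T\partial T$. There are continuous families of nonlinear algebras with infinitely many fields [2], and the Jacobi identity determines the universal algebra $W_\infty$ up to two parameters [3,4].

Martínez-Morás and Ramos [5] extended the classical Gel'fand–Dickey brackets to $D$ dimensions. With Mas [6], they showed that both brackets contain the diffeomorphism algebra and a tower of symmetric tensor densities, and that in the first bracket the tower closes on the Schouten algebra. They left two problems open. One is whether the second, nonlinear, bracket needs its remaining fields in order to close. The other is whether $w_n$ has a higher dimensional analogue.

The Schouten algebra also occurs as the algebra of Vlasov moments [7] and, together with its Moyal deformation, in the bosonization of Fermi surfaces [8]. Hamiltonian closures with finitely many moments and an auxiliary velocity were found in [9], and deformations of other multidimensional brackets were studied in [10]. We know of no classification of the nonlinear brackets on the tower itself.

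We first solve the closure problem by linearizing the second bracket. We then classify the nonlinear brackets, with dispersive terms allowed. This solves the second problem for polynomial brackets on the tower and produces an exceptional family in the plane.

Solving the Jacobi identity recursively is the strategy of [3,4]. Our construction uses the standard phase space of nonrelativistic Chern–Simons matter [11,12], reduced in the way that Marsden and Weinstein treated the Vlasov–Maxwell system [13]. It has long been known that the density and momentum of anyons obey the undeformed current algebra [14]. Chern–Simons theories have also produced a linear $W_\infty$ algebra of gauge-fixed bilocal fields [15] and a nonlinear algebra of boundary observables [16]. Our generators are instead local gauge invariant fields in the plane.

## The logarithm of the Lax symbol

Functions of $(x,\xi)$ carry the bracket
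$$[f,h]=\frac{\partial f}{\partial\xi_\mu}\frac{\partial h}{\partial x^\mu}-\frac{\partial f}{\partial x^\mu}\frac{\partial h}{\partial\xi_\mu},\tag{1}$$
which on polynomials in $\xi$ is the symmetric Schouten bracket.

We recall the construction of [5,6]. For a series of homogeneous functions of $\xi$, the trace $\operatorname{Tr}$ integrates the component of degree $-D$ over $x$ and the unit sphere. It satisfies $\operatorname{Tr}[f,h]=0$. The subscripts $+$, $-$, $\ominus$ select the degrees $\ge1$, $\le0$, $\le-D-1$, so that $\operatorname{Tr}f_\ominus h=\operatorname{Tr}fh_+$. Let $\Lambda=|\xi|^m+\sum_{j\ge1}u_j|\xi|^{m-j}$, where the $u_j$ depend on $x$ and on the direction of $\xi$. The second bracket of two functionals with gradients $X$ and $Z$ is $\operatorname{Tr}J(X)Z$, where
$$J(X)=-[\Lambda,X]_\ominus\Lambda+[\Lambda,(\Lambda X)_-].\tag{2}$$
One then imposes $u_1=\dots=u_D=0$ by Dirac's prescription.

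Now set $\Phi=\log(\Lambda|\xi|^{-m})=\sum_{j\ge1}\phi_j|\xi|^{-j}$. Since $\phi_j-u_j$ is a polynomial in $u_1,\dots,u_{j-1}$, this is an invertible polynomial change of generators. The functional $Q_Y=-\operatorname{Tr}Y\Phi$ has gradient $-Y/\Lambda$, and $[\Lambda,Y/\Lambda]=[\log\Lambda,Y]$. Hence
$$\begin{aligned}\{Q_Y,Q_Z\}&=-\operatorname{Tr}[\log\Lambda,Y]Z_++\operatorname{Tr}[\log\Lambda,Y_-]Z\\&=Q_{[Y_+,Z_+]}+\operatorname{Tr}[\log\Lambda,Y_-]Z_-.\end{aligned}\tag{3}$$
The term $m\log|\xi|$ does not contribute to $\operatorname{Tr}[\log\Lambda,Y_+]Z_+$, for degree reasons.

The constraints now read $\phi_1=\dots=\phi_D=0$, and these fields are dual to $Y_-$. By (3) they commute with every $\phi_j$ with $j>D$, so the Dirac correction vanishes. The reduced bracket is $\{Q_Y,Q_Z\}=Q_{[Y,Z]}$ for $Y,Z$ of positive degree, which is the reduced first bracket of [6].

Thus *the two reduced structures are isomorphic for every $D$*. Taking $Y$ polynomial in $\xi$ shows that the moments $-\int d\Omega_\xi\,\xi_{\mu_1}\cdots\xi_{\mu_r}\phi_{D+r}$ close on the Schouten algebra in the second structure, with no other fields. For $D=1$ the logarithm is the familiar passage from elementary symmetric functions of the Miura fields to power sums. It identifies the reduced second structure with $w_\infty$, contrary to a remark in [6].

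## The towers

Let $P^{(r)}=(P_{\mu_1\dots\mu_r})$ be symmetric fields on $\mathbb R^D$, and write $\rho=P^{(0)}$. The rank $r$ runs over the *full tower* $\{0,1,2,\dots\}$, over $\{1,2,\dots\}$, or over $\{1,\dots,N\}$. Let $\mathcal V$ be the ring of complex differential polynomials in these fields. For $R=R^{\mu_1\dots\mu_r}(x)\xi_{\mu_1}\cdots\xi_{\mu_r}$ put
$$\langle R\rangle=R^{\mu_1\dots\mu_r}P_{\mu_1\dots\mu_r},\qquad Q_R=\int\langle R\rangle,$$
with $Q_R=0$ if $r$ is not in the tower. Throughout, $R,T,U$ have degrees $r,s,t$ unless stated otherwise. The letter $X$ denotes a vector field $X^\mu\xi_\mu$, and integrals are taken modulo total derivatives.

By a *W-algebra* we mean a Poisson bracket for which $\{Q_R,Q_T\}$ is the integral of a bidifferential expression in $R,T$ with coefficients in $\mathcal V$, subject to two conditions.

- **(W1)** $\{Q_X,Q_T\}=Q_{[X,T]}$ for every *affine* vector field $X$.
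- **(W2)** The part of $\{Q_R,Q_T\}$ linear in the fields is $Q_{[R,T]}$ plus terms of rank less than $r+s-1$.

For $D=1$, $w_n$ is such an algebra on the tower $\{1,\dots,n-1\}$. Condition (W1) plays the role of the grading by conformal weight. It does not require the fields to be tensors under all diffeomorphisms. In particular it admits the Moyal bracket, defined on $E_{p,a}=e^{p\cdot x+a\cdot\xi}$ by
$$[E_{p,a},E_{q,b}]_\hbar=\frac2\hbar\sinh\Big(\frac\hbar2(a\cdot q-b\cdot p)\Big)E_{p+q,a+b},\tag{4}$$
which reduces to (1) at $\hbar=0$.

For vectors $a,b$ we write $P_a=a^\mu P_\mu$, $P_{ab}=a^\mu b^\nu P_{\mu\nu}$ and $\partial_a=a^\mu\partial_\mu$. In the plane, $a\wedge b=\epsilon_{\mu\nu}a^\mu b^\nu$.

**Theorem.** *Let $D\ge2$. In every W-algebra, $\{Q_X,Q_Y\}=Q_{[X,Y]}$ for all vector fields. Moreover:*

*(a) If $D\ge3$, every W-algebra is linear.*

*(b) If $D=2$ and the tower does not contain $\rho$, every W-algebra is linear.*

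*(c) Let $D=2$ and take the full tower. For each $\hbar\in\mathbb C$, the W-algebras with linear part (4) are exactly the members of a family $\mathsf W(\hbar,\theta,\theta')$, with $(\theta,\theta')\in\mathbb C^2$. The structure constants are polynomials in the three parameters, and for constant $a,b$*
$$\{Q_{(a\cdot\xi)^2},Q_{(b\cdot\xi)^2}\}=(a\wedge b)\int\big[4\theta\,(P_aP_b-\rho P_{ab})+2\theta'\,\partial_a\rho\,\partial_b\rho\big].\tag{5}$$
*Unless $\theta=\theta'=0$, no substitution $P\to P+O(P^2)$ by differential polynomials linearizes this algebra.*

*(d) In $\mathsf W(0,\theta,\theta')$ all fields are tensor densities under all diffeomorphisms if and only if $\theta'=0$. In that case*
$$\{Q_R,Q_T\}=Q_{[R,T]}+\theta\int\epsilon_{\mu\nu}\left(\Big\langle\frac{\partial R}{\partial\xi_\mu}\Big\rangle\Big\langle\frac{\partial T}{\partial\xi_\nu}\Big\rangle-\rho\,\Big\langle\frac{\partial R}{\partial\xi_\mu}\frac{\partial T}{\partial\xi_\nu}\Big\rangle\right).\tag{6}$$

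We begin the proof with the consequences of covariance. Integrating by parts, any bidifferential expression $c$ can be written uniquely with no derivatives on its second argument:
$$c\big(e^{p\cdot x}(a\cdot\xi)^r,\;e^{q\cdot x}(b\cdot\xi)^s\big)=\int e^{(p+q)\cdot x}\,c_{rs}(a,b,p).$$
The *symbol* $c_{rs}$ lies in $\mathcal V[a,b,p]$. Under the integral, $q=K-p$, where $K_\mu=-\partial_\mu$ acts on $\mathcal V$.

By (W1) and the Jacobi identity, the bracket is $GL_D$-covariant, each field being a density of weight one. Consider a monomial containing $n$ fields. Invariance under rescaling of $x^\mu$ gives, for each value of $\mu$,
$$\#\{\text{upper indices }\mu\text{ on }R,T\}=\#\{\text{lower indices }\mu\text{ on fields and derivatives}\}+n-1.\tag{7}$$
If the ranks of the fields add up to $w$ and there are $d$ derivatives, summing over $\mu$ gives
$$r+s=w+d+D(n-1).\tag{8}$$

For $n=0$ the symbol depends only on $a,b,p$, and by covariance we may take $p$ along the first axis. Then (7) fails for $\mu=2$, so there are no central terms.

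If $D\ge3$, we may take $a,b$ in the span of $e_1,e_2$. Then (7) with $\mu=3$ gives $n\le1$. This proves (a).

If $D=2$, take $a=e_1$ and $b=e_1+\varepsilon e_2$. By (7), the part of degree $n$ in the fields is $O(\varepsilon^{n-1})$. A covariant bihomogeneous symbol that vanishes at $a=b=e_1$ vanishes for all parallel $a,b$, and is therefore divisible by $a\wedge b$. Repeating this argument, *the part of degree $n$ is divisible by $(a\wedge b)^{n-1}$*. In particular all brackets with $\rho$ are linear.

Finally, by (W1), every term of $\{Q_X,Q_T\}-Q_{[X,T]}$ has at least two derivatives on $X$. If $T=Y$ is a vector field, (8) leaves only terms $\int\rho\,\partial\partial X\,Y$. These vanish by (W1) applied to constant $Y$. So the $Q_X$ generate the diffeomorphism algebra.

## The Jacobi identity

From now on $D=2$. Write the bracket as $\ell+c$, with $\ell$ linear and $c$ of degree at least two in the fields. The lowest order of the Jacobi identity shows that $\ell$ is itself a W-algebra. We call $r+s$ the *level* of $c_{rs}$. By (8), each level has finitely many coefficients.

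The preceding remarks and (8) show that $c$ vanishes below level four. At level four the only possible cubic term is $(a\wedge b)^2\rho^3$, which is excluded by antisymmetry. Therefore
$$c_{13}=\gamma\,(a\wedge b)(b\cdot p)^2\rho^2,\qquad c_{22}=(a\wedge b)\,G,\tag{9}$$
where $G$ is quadratic in the fields and is obtained by contracting $a$ and $b$ with two lower indices. Let $\beta$ be the coefficient of $P_aP_b$ in $G$.

**Lemma 1.** *The coefficients of $c$ are given by universal polynomials in those of $\ell$ and $c_{22}$.*

*Proof.* Apart from the term $Q_{[R,T]}$, the bracket $\{Q_R,Q_T\}$ contains only fields of rank at most $r+s-2$. So for $r,s,t\ge2$ with $r+s+t=L+1$, the Jacobi identity expresses
$$c([R,T],U)+c([T,U],R)+c([U,R],T)\tag{10}$$
polynomially in $\ell$ and the levels of $c$ below $L$. Likewise, for $r,s\ge2$ with $r+s=L$, it expresses $c(X,[R,T])$ polynomially in these data and the components of level $L$ with both degrees at least two.

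The second expression determines $c_{1,L-1}$, because $[\xi_1^2,e^{q\cdot x}\xi_1^{L-2}]=2q_1e^{q\cdot x}\xi_1^{L-1}$ and multiplication by $q_1=K_1-p_1$ is injective. It remains to show that for $L\ge5$ the linear map from the symbols $c_{st}$ ($s,t\ge2$, $s+t=L$) to (10) is injective. A fixed left inverse of this map then gives the lemma by induction.

Suppose that (10) vanishes and the $c_{st}$ do not. Let $j\ge1$ be the largest integer such that $(a\wedge b)^j$ divides all of them, and write $c_{st}=(a\wedge b)^jG_{st}$. For $2\le s\le L-\max(2,j)$ and $t=L-s$, let $C_s(p)$ be the symbol of
$$c\big(e^{p\cdot x}\xi_1^s,\;e^{q\cdot x}\xi_1^{t-j}\xi_2^j\big).$$
Expanding $b=e_1+\varepsilon e_2$ shows that second arguments with fewer than $j$ factors $\xi_2$ give zero, and that $G_{st}(e_1,e_1,p)=\binom tjC_s(p)$. Thus some $C_s$ is nonzero, by maximality of $j$. Also $C_s=0$ for $s<j$, since $c_{st}$ has degree $s$ in $a$.

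Insert in (10)
$$R=e^{p\cdot x}\xi_1^r,\qquad T=e^{q\cdot x}\xi_1^2,\qquad U=e^{k\cdot x}\xi_1^l\xi_2^j,\qquad l=L-1-j-r.$$
For $2\le r\le L-1-\max(2,j)$ this gives, with $k=K-p-q$,
$$(rq_1-2p_1)\,C_{r+1}(p+q)=(2k_1-lq_1)\,C_r(p)-(rk_1-lp_1)\,C_2(q).\tag{11}$$
If $C_2$ vanished, all the $C_r$ would vanish. Hence $C_2\ne0$ and $j\in\{1,2\}$. Antisymmetry of $c$ gives
$$\binom{L-2}jC_2(p)=(-1)^{j+1}\binom2jC_{L-2}(K-p).\tag{12}$$

Suppose first that $C_2$ has positive degree in $p$. Setting $q=0$ in (11) shows inductively that all the $C_r$ have the same top degree part. This contradicts (12), because $\binom{L-2}j>\binom2j$.

Suppose next that $C_2$ is independent of $p$. Then (11) with $r=2$ gives $C_3=-\frac12(L-3-j)C_2$. If $L=5$, equation (12) becomes $3C_2=-C_2$ for $j=1$ and $3C_2=0$ for $j=2$. If $L\ge6$, equation (11) with $r=3$ and $p=q=0$ gives
$$0=K_1(2C_3-3C_2)=(L-j)\,\partial_1C_2.$$
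Since $C_2$ has no field independent term, it vanishes in every case. This is a contradiction. ∎

We can now prove (b). If $N=1$ there is no $c_{22}$. Otherwise, in the absence of $\rho$, we have $G=\beta P_aP_b$. For constant $R,T$, (W2) and (8) give $\ell(R,T)=0$. The Jacobi identity for three constant quadratic polynomials is therefore $\sum_{\rm cyc}\{c(R,T),Q_U\}=0$. Now
$$c(\xi_1^2,\xi_2^2)=\beta\!\int\! P_1P_2,\qquad c(\xi_2^2,\xi_1\xi_2)=-\frac\beta2\!\int\! P_2^2,\qquad c(\xi_1\xi_2,\xi_1^2)=-\frac\beta2\!\int\! P_1^2,$$
and $\{P_\nu,Q_U\}=2U^{\mu\sigma}\partial_\mu P_{\nu\sigma}$ up to terms without $P^{(2)}$. The part of the cyclic sum that contains $P^{(2)}$ is
$$\beta\int\big[P_1(\partial_1P_{22}-\partial_2P_{12})+P_2(\partial_2P_{11}-\partial_1P_{12})\big].$$
Hence $\beta=0$. The algebra has the same linear part and the same $c_{22}$ as $\ell$, so it equals $\ell$ by Lemma 1.

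On the full tower, the Jacobi identities in degrees $(0,2,2)$ and $(1,2,2)$ read
$$\{Q_\varphi,c(R,T)\}=0,\tag{13}$$
$$\{Q_X,c(R,T)\}=c([X,R],T)+c(R,[X,T])-c(X,[R,T]),\tag{14}$$
where $\varphi=\varphi(x)$. The brackets on the left have level at most three, so they involve only $\ell$. These are therefore linear conditions on (9). Let $\mathcal Z_\ell$ be their space of antisymmetric solutions.

**Lemma 2.** *An element of $\mathcal Z_\ell$ with $\beta=0$ involves only the field $\rho$. If also $\gamma=0$, it vanishes. Hence $\dim\mathcal Z_\ell\le2$.*

*Proof.* By (13) and (W2), the part of $G$ with the largest $w$ is invariant under
$$\delta\rho=0,\qquad\delta P_\mu=\rho\,\partial_\mu\varphi,\qquad\delta P_{\mu\nu}=P_\mu\partial_\nu\varphi+P_\nu\partial_\mu\varphi.$$
For $w=2$ and $\beta=0$, the only candidate is $\rho P_{ab}$, which is not invariant.

For $w=1$, the candidates are $\rho P_a(b\cdot p)$, $P_a\partial_b\rho$, $\rho\,\partial_bP_a$, and the same three with $a$ and $b$ exchanged. Up to a factor, their only invariant combination is
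$$\rho(\partial_aP_b-\partial_bP_a)-P_b\partial_a\rho+P_a\partial_b\rho.$$
This would make $c_{22}$ symmetric, so it is excluded. Thus $w=0$.

If also $\gamma=0$, then (14) says that $c_{22}$ is invariant under all vector fields, with $\rho$ transforming as a density. At $\rho=1$, covariance leaves only
$$c(R,T)=y\int\epsilon_{\mu\nu}\,\partial_\alpha R^{\alpha\mu}\,\partial_\sigma T^{\sigma\nu}.$$
The vector field $X=(x^1)^2\xi_2$ preserves $\rho=1$. For $R=f\xi_1^2$ and $T=h\xi_1^2$ we obtain
$$0=c([X,R],T)+c(R,[X,T])=2y\int(f\partial_1h-h\partial_1f),$$
so $y=0$. Every positive density is locally the image of $\rho=1$ under a diffeomorphism generated by vector fields. Hence $c_{22}$ vanishes for positive $\rho$, and, being polynomial, it vanishes identically. ∎

## The Chern–Simons reduction

We now show that both parameters occur. Take an $M$-component column $\psi$, an independent row $\bar\psi$, and a $gl_M$ connection $A$ in the plane. Write
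$$\nabla\psi=\partial\psi+A\psi,\qquad\nabla\bar\psi=\partial\bar\psi-\bar\psi A,\qquad F=[\nabla_1,\nabla_2].$$
For a matrix $B$ put $\Omega B=g\,(\operatorname{tr}B)\mathbf 1+g'B$, with arbitrary constants $g,g'$. The bracket
$$\{H,H'\}=\int\Big[\frac{\delta H}{\delta\psi}\frac{\delta H'}{\delta\bar\psi}-\frac{\delta H'}{\delta\psi}\frac{\delta H}{\delta\bar\psi}+\epsilon_{\mu\nu}\operatorname{tr}\Big(\frac{\delta H}{\delta A_\mu}\,\Omega\frac{\delta H'}{\delta A_\nu}\Big)\Big]\tag{15}$$
has constant coefficients, so it is Poisson. Define the Gauss constraint
$$\Gamma=F+\Omega(\psi\bar\psi).$$
The functional $\int\operatorname{tr}\lambda\Gamma$ generates $\delta\psi=(\Omega\lambda)\psi$, $\delta\bar\psi=-\bar\psi\,\Omega\lambda$ and $\delta A=-\nabla\Omega\lambda$. It therefore commutes with every gauge invariant functional. Let $\mathcal I$ be the differential ideal generated by the entries of $\Gamma$.

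Our generators are the Taylor coefficients of a straight open Wilson line:
$$a^{\mu_1}\cdots a^{\mu_r}P_{\mu_1\dots\mu_r}=2^{-r}\sum_{i=0}^r(-1)^i\binom ri(\nabla_a^i\bar\psi)(\nabla_a^{r-i}\psi).\tag{16}$$

**Lemma 3.** *Modulo $\mathcal I$, the fields (16) close on a W-algebra that is independent of $M$. Its linear part is (4) with $\hbar=1$, and its terms of degree $n$ in the fields are homogeneous of degree $n-1$ in $(g,g')$.*

*Proof. Closure.* Call a scalar $(\nabla\cdots\nabla\bar\psi)(\nabla\cdots\nabla\psi)$ a *string*. Exchanging two adjacent derivatives in a string inserts $F$, which modulo $\mathcal I$ equals $-g\rho\mathbf 1-g'\psi\bar\psi$. The string thus changes by products of two shorter strings, multiplied by $g$ or $g'$.

Up to such reorderings, strings are monomials in commuting variables $\bar z_\mu,z_\mu$, which stand for the derivatives on $\bar\psi$ and on $\psi$. The derivatives of the fields (16) are the monomials in $z+\bar z$ and $(z-\bar z)/2$, and these form another basis. By induction on the length, every string is congruent to an element of $\mathcal V$ that does not depend on $M$.

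Up to derivatives of $R$, the variational derivatives of $Q_R$ are sums of rows $\nabla\cdots\nabla\bar\psi$, columns $\nabla\cdots\nabla\psi$, or matrices $(\nabla\cdots\nabla\psi)(\nabla\cdots\nabla\bar\psi)$. So (15) gives single strings, together with products of two strings multiplied by $g$ or $g'$. No factor of $M$ appears. This defines a bracket on $\mathcal V$ with the stated homogeneity. For $g=g'=0$ we may set $A=0$, and the bracket becomes the commutator of Weyl ordered operators, which is (4) with $\hbar=1$.

*Independence.* A nonzero element of $\mathcal V$ does not lie in $\mathcal I$ once $M$ is large. Indeed, for any $\psi,\bar\psi$ the constraint is solved by
$$A_1=0,\qquad A_2=-\int_0^{x^1}\Omega(\psi\bar\psi)\,dx^1.$$
Replacing $\psi$ by $\varepsilon\psi$ gives $P=\varepsilon P|_{A=0}+O(\varepsilon^2)$. At $A=0$, the derivatives of the fields $P$ at the origin are an invertible linear recombination of the products $(\partial^\alpha\bar\psi)(\partial^\sigma\psi)$, with $\alpha,\sigma$ multi-indices. Any finite set of these products can be prescribed freely for large $M$. So the lowest degree part of the given element can be made nonzero.

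*Jacobi identity.* Since $Q_U$ commutes with $\Gamma$, the bracket with $Q_U$ preserves $\mathcal I$. The Jacobi expression computed in $\mathcal V$ is thus congruent to the one computed from (15), which is zero. This holds for every $M$, so by independence the expression vanishes in $\mathcal V$. Antisymmetry follows in the same way.

*Covariance.* From (15),
$$\{\psi,Q_X\}=X^\mu\nabla_\mu\psi+\tfrac12(\partial_\mu X^\mu)\psi,\qquad\{A_\mu,Q_X\}=\epsilon_{\mu\nu}X^\nu\Omega(\psi\bar\psi)\equiv X^\nu F_{\nu\mu},$$
and similarly for $\bar\psi$. This is the Lie derivative, with $\psi,\bar\psi$ half-densities, plus the gauge transformation with parameter $X^\mu A_\mu$. The fields (16) are gauge invariant and are tensor densities under affine maps. This proves (W1). ∎

To identify the parameters, take $R=(a\cdot\xi)^2$ and $T=(b\cdot\xi)^2$ constant. Then $Q_R=\int\bar\psi\nabla_a^2\psi$ and $\delta Q_R/\delta A_\mu=a^\mu B_a$, where $B_a=(\nabla_a\psi)\bar\psi-\psi\nabla_a\bar\psi$. Abbreviate
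$$v_a=\bar\psi\nabla_a\psi,\qquad\bar v_a=(\nabla_a\bar\psi)\psi,$$
$$S=(\nabla_b\nabla_a\bar\psi)\psi+\bar\psi\nabla_b\nabla_a\psi,\qquad S'=\nabla_a\bar\psi\,\nabla_b\psi+\nabla_b\bar\psi\,\nabla_a\psi.$$
These satisfy
$$v_a-\bar v_a=2P_a,\quad v_a+\bar v_a=\partial_a\rho,\quad S-S'=4P_{ab},\quad S+S'=\partial_a\partial_b\rho.$$
The matter part of (15) is $\int\bar\psi[\nabla_a^2,\nabla_b^2]\psi$, and as operators
$$[\nabla_a^2,\nabla_b^2]=(a\wedge b)(\nabla_a\nabla_bF+\nabla_aF\nabla_b+\nabla_bF\nabla_a+F\nabla_b\nabla_a).$$
After integrating by parts and using the constraint, it equals
$$(a\wedge b)\int\big[-g\rho(S-S')-g'(\rho S-\bar v_av_b-\bar v_bv_a)\big].$$
The gauge field part is
$$(a\wedge b)\int\operatorname{tr}(B_a\Omega B_b)=(a\wedge b)\int\big[4gP_aP_b+g'(v_av_b+\bar v_a\bar v_b-\rho S')\big].$$
Their sum is
$$(a\wedge b)\int\big[4g(P_aP_b-\rho P_{ab})+g'(\partial_a\rho\,\partial_b\rho-\rho\,\partial_a\partial_b\rho)\big],$$
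which is (5) with $(\theta,\theta')=(g,g')$.

## The planar algebras

For $\hbar\ne0$, define $\mathsf W(\hbar,\theta,\theta')$ from Lemma 3 by taking $\hbar^{r-1}P^{(r)}$ as generators and setting $g=\theta/\hbar^2$, $g'=\theta'/\hbar^4$. By (8), a term with $n$ fields, $d$ derivatives and $i$ factors of $g'$ is then proportional to
$$\theta^{\,n-1-i}\,\theta'^{\,i}\,\hbar^{\,d+n-2-2i}.\tag{17}$$
In particular, the linear part is (4), and (5) holds.

Formula (17) appears to allow poles at $\hbar=0$, but they cancel. The coefficient of $g'$ at level four lies in $\mathcal Z_\ell$ and has $\beta=0$. By Lemma 2 it involves only $\rho$, so it has $d=2$. Thus $\ell$ and $c_{22}$ are polynomial in $(\hbar,\theta,\theta')$. By Lemma 1, so is every structure constant. The axioms are polynomial identities in the parameters, so they continue to hold at $\hbar=0$.

For each $\hbar$, the level four part of the family is linear in $(\theta,\theta')$. By (5) it spans a two-dimensional subspace of $\mathcal Z_\ell$, which by Lemma 2 is the whole space. Any W-algebra with linear part (4) therefore has the same $c_{22}$ as exactly one member of the family. By Lemma 1 it equals that member.

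Suppose now that a substitution $P\to P+P'+O(P^3)$, with $P'$ quadratic, linearizes one of these algebras. The quadratic part of $c$ is then the image of $P'$ under a $GL_2$-equivariant linear map. Projecting each rank of $P'$ onto its covariant part, we may assume that $P'$ is covariant. The count (7), applied to $\int R^{\mu_1\dots\mu_r}P'_{\mu_1\dots\mu_r}$ with $R=f\xi_1^r$ and $\mu=2$, gives $0\ge1$ for every monomial. Hence $P'=0$, and (5) forces $\theta=\theta'=0$. This completes (c).

For $\hbar=\theta'=0$, formula (17) leaves only the Schouten term and a quadratic term without derivatives. We can compute the latter with constant $R,T$ and $g'=0$, discarding derivatives of the fields and cubic terms. To this accuracy,
$$\operatorname{tr}\frac{\delta Q_R}{\delta A_\mu}=\Big\langle\frac{\partial R}{\partial\xi_\mu}\Big\rangle,\qquad R(\nabla)T(\nabla)-T(\nabla)R(\nabla)=F\,\epsilon_{\mu\nu}\Big(\frac{\partial R}{\partial\xi_\mu}\frac{\partial T}{\partial\xi_\nu}\Big)(\nabla),$$
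where the operators are symmetrically ordered. Substituting $F=-g\rho$ in (15) gives (6).

The quadratic term of (6) vanishes when $R$ is a vector field, so every $P^{(r)}$ is a tensor density. Conversely, if every field of $\mathsf W(0,\theta,\theta')$ is a tensor density, then $\gamma=0$. Its level four part then has the same $\beta$ and $\gamma$ as that of (6), and Lemma 2 gives $\theta'=0$. This proves (d).

In conclusion, the second structure of [5,6] closes on tensor densities but is linear in suitable generators. On the towers considered here, with $D\ge2$, nonlinear brackets exist only in the plane and only with infinitely many fields. Bracket (6) is the unique nonlinear completion of the Schouten algebra, up to the value of $\theta$, in which all fields remain tensor densities. The second parameter $\theta'$ comes from the nonabelian part of (15), which exchanges the ends of two Wilson lines as in Goldman's bracket [17].

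We have not classified the linear parts, although Lemmas 1 and 2 show that any of them has at most a two-parameter family of completions. Nonpolynomial brackets and towers containing other types of tensor also lie outside the theorem.

## References

[1] J. M. Figueroa-O'Farrill and E. Ramos, *Phys. Lett.* **B282** (1992) 357, hep-th/9202040.

[2] J. M. Figueroa-O'Farrill, J. Mas and E. Ramos, *A one-parameter family of Hamiltonian structures for the KP hierarchy and a continuous deformation of the nonlinear $W_{\rm KP}$ algebra*, hep-th/9207092.

[3] M. R. Gaberdiel and R. Gopakumar, *Triality in minimal model holography*, arXiv:1205.2472.

[4] A. R. Linshaw, *Universal two-parameter $W_\infty$-algebra and vertex algebras of type $W(2,3,\dots,N)$*, arXiv:1710.02275.

[5] F. Martínez-Morás and E. Ramos, *Higher dimensional classical W-algebras*, hep-th/9206040.

[6] F. Martínez Morás, J. Mas and E. Ramos, *Diffeomorphisms from higher dimensional W-algebras*, hep-th/9303034.

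[7] J. Gibbons, D. D. Holm and C. Tronci, *Geometry of Vlasov kinetic moments: a bosonic Fock space for the symmetric Schouten bracket*, arXiv:0803.2667.

[8] L. V. Delacrétaz, Y.-H. Du, U. Mehta and D. T. Son, *Nonlinear bosonization of Fermi surfaces: the method of coadjoint orbits*, arXiv:2203.05004.

[9] J. W. Burby, *Variable-moment fluid closures with Hamiltonian structure*, arXiv:2308.02733.

[10] M. Casati, *On deformations of multidimensional Poisson brackets of hydrodynamic type*, arXiv:1312.1878; G. Carlet, M. Casati and S. Shadrin, arXiv:1512.05744.

[11] R. Jackiw and S.-Y. Pi, *Finite and infinite symmetries in (2+1)-dimensional field theory*, hep-th/9206092.

[12] M. F. Atiyah and R. Bott, *Phil. Trans. R. Soc. Lond.* **A308** (1983) 523.

[13] J. E. Marsden and A. Weinstein, *Physica* **D4** (1982) 394.

[14] G. A. Goldin, R. Menikoff and D. H. Sharp, *J. Math. Phys.* **22** (1981) 1664.

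[15] S. Giombi, S. Minwalla, S. Prakash, S. P. Trivedi, S. R. Wadia and X. Yin, *Chern–Simons theory with vector fermion matter*, arXiv:1110.4386.

[16] A. Pinzul and A. Stern, *W-infinity algebras from noncommutative Chern–Simons theory*, hep-th/0206095.

[17] W. M. Goldman, *Invent. Math.* **85** (1986) 263.
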